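\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Joint-Type Decoding Does Not Achieve the Capacity of Arbitrarily Varying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deterministic codes for arbitrarily varying channels (AVCs) under the average error criterion, when the decoder judges each codeword by its joint type with the output. Typicality, maximum mutual information, minimum distance and all additive metrics are rules of this kind. Sufficient conditions for such rules to achieve the capacity have long been known. We show that in general none of them does. There is an AVC with three inputs, two outputs and positive capacity on which every code with such a decoder has error probability above a fixed positive constant. The same failure occurs for channels of arbitrarily large capacity, and it never occurs for binary inputs. For decoders that require a positive margin, we give a necessary and sufficient condition for a positive rate. We also show that margin decoders using types of $k$-letter blocks approach the capacity as $k$ grows, but that no fixed $k$ works for all ternary-input channels.
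\end{abstract}

\section{Introduction}

Blackwell, Breiman and Thomasian \cite{bbt} introduced the arbitrarily varying channel (AVC), whose state may change from letter to letter in an unknown way. Its capacity for deterministic codes and average error was determined by Csisz\'ar and Narayan \cite{cn88}, following Ahlswede \cite{ahlswede} and Ericson \cite{ericson}. This paper concerns the kind of decoder that is needed to reach this capacity.

Consider a receiver facing a jammer who knows the codebook. The jammer can pick a codeword and choose the states so that this codeword also looks plausible. A conventional receiver computes a statistic for each codeword, such as a distance or an empirical mutual information, and compares the results. The decoder of \cite{cn88} does more: it examines the joint type of the output and \emph{two} codewords together. Is this complication necessary, or is there always a suitable statistic of one codeword and the output?

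We formalize the question by a broad class of rules, called type decoders. Such a decoder may settle the contest between two messages in any way that depends only on the joint type of the first codeword with the output and the joint type of the second codeword with the output. The rule may be tailored to the channel, the blocklength, the codebook and the two messages.

Our main result is that type decoders are not enough. We construct AVCs of arbitrarily large capacity on which the error probability of every type decoder is bounded away from zero, for every codebook with at least two messages. The smallest example has three inputs and two outputs, and both numbers are minimal.

We then consider decoders that use a continuous score and require the winner to lead by a positive margin. For every AVC, we show that they achieve a positive rate exactly when a marginal form of symmetrizability fails. Applied to $k$-letter blocks, these decoders approach the capacity as $k\to\infty$. However, for each $k$ there is a two-state channel of positive capacity on which they achieve nothing.

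We next describe the earlier work.

Dobrushin and Stambler \cite{ds} obtained the capacity with a typicality decoder under an additional condition on the channel. The closest work to ours is that of Csisz\'ar and Narayan \cite{cn89}. They gave sufficient conditions under which typicality, maximum mutual information and minimum distance decoding achieve the capacity; see also the survey \cite{ln}. These are achievability results for classes of channels. To our knowledge, it has remained open whether some rule of this kind, with some codebook, works for every AVC.

Decoders that optimize a function of the joint type are the $\alpha$-decoders of Csisz\'ar and K\"orner \cite{ck}. Additive metrics and their product-space improvement were studied in \cite{cn95}. There the metric is prescribed, whereas here the designer may choose it. Our results therefore do not address the conjecture of \cite{cn95} on the mismatch capacity, whose status is reviewed in \cite{scarlett}.

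Our jammer imitates a random codeword, as in the symmetrization argument of \cite{bbt,ericson}. That argument makes two output distributions equal, which is impossible here because the capacity is positive. We match only the two joint types. A second difficulty is that a type decoder can react to a change of a single count, while the jammer does not know the transmitted codeword. We deal with this by letting the jammer draw its parameters at random, and by moving the counts around a six-cycle that leaves both types unchanged.

Section \ref{sec:pre} defines the problem. Section \ref{sec:main} states the results and treats the two-state example. Sections \ref{sec:p1} and \ref{sec:p2} prove the two general theorems.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notations}

All alphabets are finite and logarithms are natural. We write $[m]=\{1,\ldots,m\}$ and $|r|^+=\max\{r,0\}$. The set of distributions on $\cX$ is $\cP(\cX)$. Sequences of length $n$ are written in boldface, and $P_{\mathbf{x}\mathbf{y}}$ is the joint type of $(\mathbf{x},\mathbf{y})$. For $Q\in\cP(\cX\times\cY)$, the mutual information under $Q$ is $I(Q)$, and $\langle d,Q\rangle=\sum_{x,y}d(x,y)Q(x,y)$.

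\subsection{Problem Formulation}

An AVC is a stochastic matrix $W(y|x,s)$ with input $x\in\cX$, state $s\in\cS$ and output $y\in\cY$. We assume $|\cX|\ge2$. Given the input and state sequences, it acts independently on the letters. A code consists of codewords $\mathbf{x}_1,\ldots,\mathbf{x}_M\in\cX^n$ and a decoder $\varphi:\cY^n\to\{0\}\cup[M]$, where $0$ declares an error. Its error probability is
\[
e:=\max_{\mathbf{s}\in\cS^n}\frac1M\sum_{i=1}^M
W^n\big(\{\mathbf{y}:\varphi(\mathbf{y})\ne i\}\,\big|\,\mathbf{x}_i,\mathbf{s}\big).
\]
The average error under any random state sequence that is independent of the message is at most $e$.

A rate $R>0$ is achievable if there are codes with $M\ge\exp(nR)$ and $e\to0$ as $n\to\infty$. The capacity $C(W)$ is the supremum of the achievable rates, and is zero if there are none.

\begin{definition}
\label{def:type}
A decoder is a \emph{type decoder} if for every $i<j$ there is a set ${\cal B}_{ij}$ of pairs of joint types such that, for all $\mathbf{y}$,
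\begin{align*}
\varphi(\mathbf{y})=i&\ \Longrightarrow\ (P_{\mathbf{x}_i\mathbf{y}},P_{\mathbf{x}_j\mathbf{y}})\in{\cal B}_{ij},\\
\varphi(\mathbf{y})=j&\ \Longrightarrow\ (P_{\mathbf{x}_i\mathbf{y}},P_{\mathbf{x}_j\mathbf{y}})\notin{\cal B}_{ij}.
\end{align*}
The capacity under type decoders is denoted by $C_t(W)$.
\end{definition}

\begin{remark}
A decoder that maximizes $\alpha_i(P_{\mathbf{x}_i\mathbf{y}})$, for arbitrary functions $\alpha_i$, is a type decoder. Ties may be declared errors or broken by a fixed order of the messages. A decoder that looks for the unique codeword typical with $\mathbf{y}$ is also a type decoder. This includes typicality defined by the existence of an $\mathbf{s}$ for which $P_{\mathbf{x}_i\mathbf{s}\mathbf{y}}$ lies in a given set, since that property depends only on $P_{\mathbf{x}_i\mathbf{y}}$.
\end{remark}

\begin{definition}
Let $\alpha:\cP(\cX\times\cY)\to\mathbb{R}$ be continuous and let $\tau>0$. The \emph{margin decoder} with parameters $(\alpha,\tau)$ outputs $i$ if
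\[
\alpha(P_{\mathbf{x}_i\mathbf{y}})>\alpha(P_{\mathbf{x}_j\mathbf{y}})+\tau\qquad\mbox{for all }j\ne i,
\]
and outputs $0$ if there is no such $i$. The capacity under margin decoders is denoted by $C_{\rm mar}(W)$. Here $(\alpha,\tau)$ may depend on the channel and the rate, but not on $n$.
\end{definition}

Margin decoders are type decoders, so
\[
C_{\rm mar}(W)\le C_t(W)\le C(W).
\]
The product $W^k$ is an AVC with alphabets $\cX^k$, $\cS^k$ and $\cY^k$. We set
\[
C^{(k)}_{\rm mar}(W):=\frac1k\,C_{\rm mar}(W^k).
\]
Padding the codewords shows that $C^{(k)}_{\rm mar}(W)\le C(W)$.

\subsection{Capacity under Unrestricted Decoding}

For a stochastic matrix $U$ from $\cX$ to $\cS$, let
\[
V_U(y|a,b):=\sum_s W(y|a,s)U(s|b).
\]
This is the output law when $a$ is sent and the jammer imitates $b$. The AVC is \emph{symmetrizable} if there is a $U$ with $V_U(y|a,b)=V_U(y|b,a)$ for all $a,b,y$. For $P\in\cP(\cX)$, let
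\[
\underline{I}(P):=\min_{q\in\cP(\cS)}I(X;Y),
\qquad (X,S,Y)\sim P(x)q(s)W(y|x,s).
\]
This is a continuous function of $P$.

\begin{proposition}[\cite{cn88}]
\label{prop:cn}
We have $C(W)>0$ if and only if $W$ is not symmetrizable. In that case $C(W)=\max_P\underline{I}(P)$.
\end{proposition}

\section{Main Result}
\label{sec:main}

\subsection{Marginal Form of Symmetrizability}

Suppose that the transmitted letter and the imitated letter are independent with law $P$. Their joint distributions with the output are, respectively,
\begin{align*}
A_{P,U}(a,y)&:=P(a)\sum_bP(b)V_U(y|a,b),\\
B_{P,U}(a,y)&:=P(a)\sum_bP(b)V_U(y|b,a).
\end{align*}
We say that $W$ is \emph{marginally symmetrizable at $P$} if $A_{P,U}=B_{P,U}$ for some $U$. Let $\cP^*(W)$ be the set of $P$ at which this fails.

\begin{lemma}
\label{lem:pos}
If $P\in\cP^*(W)$, then $\underline{I}(P)>0$.
\end{lemma}
\begin{IEEEproof}
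If $\underline{I}(P)=0$, there is a $q$ for which $\sum_sq(s)W(\cdot|a,s)$ is the same for all $a$ in the support of $P$. The choice $U(\cdot|b)=q$ then gives $A_{P,U}=B_{P,U}$.
\end{IEEEproof}

\subsection{Statements of General Results}

The first theorem answers the question of the introduction.

\begin{theorem}
\label{thm:1}
For every integer $m\ge1$ there are an AVC $W_m$ with $3m$ inputs and a constant $\gamma_m>0$ with the following properties.
\begin{enumerate}
\item Every code with $M\ge2$ messages, any blocklength and a type decoder has $e\ge\gamma_m$. In particular, $C_t(W_m)=0$.
\item We have $C(W_m)>0$ and $C(W_m)\ge\log(m/2)$.
\end{enumerate}
The channel $W_1$ has a binary output.
\end{theorem}
\begin{IEEEproof}
The proof is given in Section \ref{sec:p1}.
\end{IEEEproof}

Thus the capacity can be within $\log6$ of $\log|\cX|$ while type decoders achieve no positive rate.

\begin{remark}
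The jammer in the proof does not depend on the decoder. Hence the bound also holds for random mixtures of type decoders, such as a score decoder with random tie-breaking.
\end{remark}

For margin decoders we can decide positivity for every channel.

\begin{theorem}
\label{thm:2}
For every AVC, $C_{\rm mar}(W)>0$ if and only if $\cP^*(W)\ne\emptyset$. Moreover,
\begin{equation}
\label{eq:direct}
C_{\rm mar}(W)\ge\underline{I}(P)\qquad\mbox{for every }P\in\cP^*(W).
\end{equation}
\end{theorem}
\begin{IEEEproof}
The proof is given in Section \ref{sec:p2}.
\end{IEEEproof}

The bound (\ref{eq:direct}) is a sufficient condition of the same kind as those in \cite{ds,cn89}, and its proof adapts the error analysis of \cite{cn88}. It shows that the input alphabet of $W_1$ cannot be made smaller.

\begin{corollary}
If $|\cX|=2$, then $C_{\rm mar}(W)=C_t(W)=C(W)$.
\end{corollary}
\begin{IEEEproof}
We may assume that $W$ is not symmetrizable. Let $\cX=\{1,2\}$ and let $P$ have full support. The equation $A_{P,U}=B_{P,U}$ reduces to $V_U(\cdot|1,2)=V_U(\cdot|2,1)$, which has no solution. Thus $P\in\cP^*(W)$. Now use (\ref{eq:direct}), the continuity of $\underline{I}$ and Proposition \ref{prop:cn}.
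\end{IEEEproof}

Passing to blocks of letters recovers the capacity in the limit.

\begin{corollary}
\label{cor:limit}
For every AVC, $\lim_{k\to\infty}C^{(k)}_{\rm mar}(W)=C(W)$.
\end{corollary}
\begin{IEEEproof}
We may assume $C(W)>0$. Fix $0<R<C(W)$, and take codes of length $k$ with $M\ge\exp(kR)$ messages and error probability $e_k\to0$. Let $P\in\cP(\cX^k)$ be the law of the transmitted codeword $X$. If $r$ messages share a codeword, then $e_k\ge(r-1)/M$. Hence $\max_xP(x)\le e_k+1/M$.

Let $X'$ be an independent copy of $X$, and draw the state sequence from any $U(\cdot|X')$. The decoded codeword $\hat X$ is a function of the output, and
\[
\Pr\{\hat X=X\}\ge1-e_k,\qquad
\Pr\{\hat X=X'\}\le e_k+\Pr\{X=X'\}\le2e_k+1/M.
\]
These probabilities would be equal if $A_{P,U}=B_{P,U}$. So $P\in\cP^*(W^k)$ for large $k$. Fano's inequality gives $\underline{I}(P)\ge(1-e_k)kR-\log2$ for the channel $W^k$. Apply (\ref{eq:direct}) to $W^k$, and let $k\to\infty$ and $R\uparrow C(W)$.
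\end{IEEEproof}

\subsection{Ternary Two-State Example}

We now show that no fixed $k$ suffices in Corollary \ref{cor:limit}, even for very small alphabets. Let $\cX=[3]$ and $\cS=\cY=\{-1,1\}$. Put $u=(1,0,0)$ and $g=(1,1,2)$. For $0<\epsilon\le1$, define $W_{(\epsilon)}$ by
\[
\E[Y|X=a,S=s]=\tfrac12\big(\epsilon u(a)+g(a)s\big).
\]
Here and in Section \ref{sec:p1} we use the antisymmetric matrix
\begin{equation}
\label{eq:h}
h=\begin{pmatrix}0&2&-1\\-2&0&1\\1&-1&0\end{pmatrix}.
\end{equation}

\begin{theorem}
\label{thm:3}
We have $C(W_{(\epsilon)})>0$, while $C^{(k)}_{\rm mar}(W_{(\epsilon)})=0$ for every $k\le1/(4\epsilon)$.
\end{theorem}
\begin{IEEEproof}
Suppose that $U$ symmetrizes the channel, and let $\bar s(b)$ be the mean of $U(\cdot|b)$. The matrix $\epsilon u(a)+g(a)\bar s(b)$ is then symmetric, so its inner product with $h$ is zero. But $\sum_ah(a,b)g(a)=0$ for each $b$, so this inner product is $\epsilon\sum_bh(1,b)=\epsilon$. This is a contradiction, and Proposition \ref{prop:cn} gives $C(W_{(\epsilon)})>0$.

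By Theorem \ref{thm:2}, it remains to show that the $k$-fold product is marginally symmetrizable at each $P\in\cP(\cX^k)$. For $T\subset[k]$ and $a\in\cX^k$, let
\[
u_T(a)=\prod_{t\in T}u(a_t),\qquad g_T(a)=\prod_{t\in T}g(a_t).
\]
Set $\mu_\emptyset=1$. Define functions $\mu_T$ on $\cX^k$ recursively by
\begin{equation}
\label{eq:rec}
\sum_{T'\subset T}\epsilon^{|T\setminus T'|}\,
\E_P[u_{T\setminus T'}g_{T'}]\,\mu_{T'}(a)=\epsilon^{|T|}u_T(a),
\end{equation}
where the sum includes $T'=T$. This is possible because $\E_P[g_T]\ge1$. Averaging (\ref{eq:rec}) over $a$ shows by induction that $\E_P[\mu_T]=0$ for $T\ne\emptyset$.

We have $|u_T(a)-\E_P[u_T]|\le1$ and $0\le u_{T\setminus T'}g_{T'}\le g_T$. Therefore, for $T\neq\emptyset$,
\[
|\mu_T(a)|\le\sum_{T'\subsetneq T}\epsilon^{|T\setminus T'|}|\mu_{T'}(a)|.
\]
Since $\sum_{l\ge1}2^{-l}/l!<1$, induction gives $|\mu_T(a)|\le(2\epsilon)^{|T|}|T|!$. It follows that
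\[
\sum_{T\ne\emptyset}|\mu_T(a)|\le\sum_{j\ge1}(2k\epsilon)^j\le1.
\]
Hence
\[
U(s|b):=2^{-k}\sum_{T}\mu_T(b)\prod_{t\in T}s_t
\]
is a distribution on $\{-1,1\}^k$, under which $\prod_{t\in T}s_t$ has mean $\mu_T(b)$.

Under $V_U(\cdot|a,b)$, the mean of $\prod_{t\in T}(2Y_t)$ is
\[
\sum_{T'\subset T}\epsilon^{|T\setminus T'|}u_{T\setminus T'}(a)g_{T'}(a)\mu_{T'}(b).
\]
Its average over $b\sim P$ is the right side of (\ref{eq:rec}). If we first exchange $a$ and $b$, the average is the left side. A distribution on $\{-1,1\}^k$ is determined by these moments, so $A_{P,U}=B_{P,U}$.
\end{IEEEproof}

\subsection{Discussion on Decoding Rules}

In the example, the matrix $h$ detects which of two words was sent. Its signs are cyclic: $h(1,2)$, $h(2,3)$ and $h(3,1)$ are all positive. Differences $d(a)-d(b)$ of scores cannot have this sign pattern, even after multiplication by positive weights. This is the reason for the failure of scores.

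A margin decoder ignores small differences between types, so in Theorem \ref{thm:3} it is enough to match them approximately. A general type decoder need not ignore them. For Theorem \ref{thm:1} we therefore keep the matrix $h$, but give the jammer a set of channels with nonempty interior.

\section{Proof of Theorem \ref{thm:1}}
\label{sec:p1}

\subsection{Construction of the Channel}

For $p\in\mathbb{R}^3$ let $\ell_b(p)=\sum_ah(a,b)p_a$, with $h$ as in (\ref{eq:h}). That is,
\[
\ell_1(p)=p_3-2p_2,\qquad\ell_2(p)=2p_1-p_3,\qquad\ell_3(p)=p_2-p_1.
\]
Put $(c_1,c_2,c_3)=(201,201,-399)$, and define the polytope
\[
\cK:=\{p\in[-400,400]^3:\ \ell_b(p)\ge c_b\mbox{ for }b=1,2,3\}.
\]
Lemma \ref{lem:hex} below shows in particular that $\cK$ has positive volume.

An input of $W_m$ is a pair $(a,z)\in[3]\times[m]$. A state is a tuple $(z',v^1,\ldots,v^m)$, where $z'\in[m]$ and each $v^z$ is a vertex of $\cK$. The output consists of the unordered set $\{z,z'\}$ and one bit. The bit equals $1$ with probability
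\[
\frac12+\delta\,v^z_a,\qquad\delta:=\frac1{1600}.
\]
This probability lies in $[1/4,3/4]$. For $m=1$ the set is constant, so the output is binary.

\subsection{Proof of Converse Part}

There are three steps. We first find two nearly matching matrices of channel parameters. We then compare the distributions of the output counts. Finally, we average over pairs of messages.

\subsubsection{Matching up to a Six-Cycle}

Let $\sigma$ be the matrix of signs of $h$, with zeros on the diagonal. Every row and every column of $\sigma$ sums to zero.

\begin{lemma}
\label{lem:hex}
Let $J$ be any $3\times3$ matrix of nonnegative integers. There are real $3\times3$ matrices $F,F'$ and a number $\lambda\ge0$ such that
\begin{equation}
\label{eq:cycle}
J(a,b)\big(F(a,b)-F'(a,b)\big)=\lambda\sigma(a,b)\qquad\mbox{for all }a,b.
\end{equation}
Moreover, for every matrix $E$ with entries in $[-1,1]$, all columns of $F+E$ and all rows of $F'+E$ lie in $\cK$.
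\end{lemma}
\begin{IEEEproof}
We start from the symmetric matrix
\[
G=\begin{pmatrix}300&0&200\\0&-300&-200\\200&-200&0\end{pmatrix}.
\]
On its three columns, $(\ell_1,\ell_2,\ell_3)$ takes the values
\[
(200,400,-300),\qquad(400,200,-300),\qquad(400,400,-400).
\]
Thus column $b$ misses constraint $b$ by $1$, and meets the other two with slack at least $99$.

We assign weights $\omega(a,b)\ge0$ with total $24$ to the six off-diagonal cells. If $J$ vanishes at some off-diagonal cell, put all the weight on one such cell and let $\lambda=0$. Otherwise let $\omega(a,b)=\lambda|h(a,b)|/J(a,b)$, with $\lambda$ chosen to make the total $24$. In both cases,
\begin{equation}
\label{eq:omega}
J(a,b)\,\omega(a,b)/h(a,b)=\lambda\sigma(a,b)\qquad(a\ne b).
\end{equation}

Regard the cell $(a,b)$, $a\ne b$, as an edge between row $a$ and column $b$. These six edges form a cycle. Number them in cyclic order, and let $\Omega_r$ be the total weight of the first $r$ edges, with $\Omega_0=0$. Split the weight of edge $r$ between its endpoints: give $\Omega_r-4(r-1)$ to the forward endpoint and $4(r-1)-\Omega_{r-1}$ to the backward endpoint. Each of the six vertices receives exactly $4$, and each share has absolute value at most $24$.

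Let $t(a,b)$ and $t'(a,b)$ be the shares given to column $b$ and row $a$, respectively. For $a\ne b$, define
\[
F(a,b)=G(a,b)+\frac{t(a,b)}{h(a,b)},\qquad
F'(a,b)=G(a,b)-\frac{t'(a,b)}{h(a,b)}.
\]
Let $F=F'=G$ on the diagonal. Since $t+t'=\omega$, (\ref{eq:cycle}) follows from (\ref{eq:omega}).

On column $b$ of $F$, the value of $\ell_b$ is $c_b-1+4$. By the symmetry of $G$ and the antisymmetry of $h$, the value of $\ell_a$ on row $a$ of $F'$ is $c_a-1+4$. Adding $E$ changes these values by at most $3$, so these constraints hold. The entries of $F+E$ and $F'+E$ differ from those of $G$ by at most $25$. Hence the other linear forms change by at most $75<99$, and all entries lie in $[-325,325]$.
\end{IEEEproof}

\subsubsection{Overlap of the Counts}

For a word $\mathbf{x}'=((b_t,z'_t))_{t\le n}$, we define a random state sequence $\mathbf{S}(\mathbf{x}')$.

For each ordered pair $(z,z')\in[m]^2$, draw a $3\times3$ matrix $\Theta^{z,z'}$. All columns of all these matrices are independent and uniform on $\cK$. At time $t$, the first component of the state is $z'_t$. For each $z$, the component $v^z$ is a random vertex of $\cK$ whose mean is column $b_t$ of $\Theta^{z,z'_t}$. We draw it using barycentric coordinates in a fixed triangulation of $\cK$ with no new vertices. Given the matrices, the draws are independent over $t$.

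Fix another word $\mathbf{x}=((a_t,z_t))_{t\le n}$. We compare two experiments:
\begin{itemize}
\item in ${\sf H}$, the input is $\mathbf{x}$ and the states are $\mathbf{S}(\mathbf{x}')$;
\item in ${\sf H}'$, the input is $\mathbf{x}'$ and the states are $\mathbf{S}(\mathbf{x})$.
\end{itemize}
In both experiments, the first output component at time $t$ is $\{z_t,z'_t\}$.

Let $J^{z,z'}(a,b)$ be the number of times $t$ with $(a_t,z_t,b_t,z'_t)=(a,z,b,z')$. Let $N^{z,z'}(a,b)$ be the number of these times at which the output bit is $1$, and let $N$ denote the whole array. The type $P_{\mathbf{x}\mathbf{Y}}$ is determined by the row sums of the matrices $N^{z,z'}$. The type $P_{\mathbf{x}'\mathbf{Y}}$ is determined by their column sums. Thus
\[
(P_{\mathbf{x}\mathbf{Y}},P_{\mathbf{x}'\mathbf{Y}})=\Phi(N)
\]
for a map $\Phi$ that is the same in both experiments. Its value does not change when a multiple of $\sigma$ is subtracted from any $N^{z,z'}$.

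\begin{lemma}
\label{lem:overlap}
Let $Q$ and $Q'$ be the laws of $N$ in ${\sf H}$ and ${\sf H}'$. There is an array $K$, in which each $K^{z,z'}$ is an integer multiple of $\sigma$, such that
\[
\sum_\nu\min\{Q(\nu),Q'(\nu-K)\}\ge c_0^{9m^2}.
\]
Here $c_0>0$ is the absolute constant of Lemma \ref{lem:bin} in the Appendix.
\end{lemma}
\begin{IEEEproof}
At a time counted by $J^{z,z'}(a,b)$, the conditional mean of the output bit is
\[
\tfrac12+\delta\,\Theta^{z,z'}(a,b)\ \mbox{ in }{\sf H},\qquad
\tfrac12+\delta\,\Theta^{z',z}(b,a)\ \mbox{ in }{\sf H}'.
\]
Given the matrices, the bits are independent. In each experiment the matrices $N^{z,z'}$ are therefore independent over $(z,z')$. A minimum of two products of nonnegative numbers is at least the product of the minima. So it suffices to prove the bound $c_0^9$ for one pair $(z,z')$, which we drop from the notation.

Take $F,F',\lambda$ from Lemma \ref{lem:hex} for the matrix $J$. Put
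\[
\theta=\tfrac12+\delta F,\qquad\theta'=\tfrac12+\delta F',\qquad K=\lfloor\delta\lambda\rfloor\sigma,
\]
where the first two formulas are entrywise. By (\ref{eq:cycle}), $K(a,b)$ is $J(a,b)(\theta(a,b)-\theta'(a,b))$ rounded toward zero.

The volume of $\cK$ is at most $800^3$. Hence, in either experiment, the matrix of the nine conditional means has density at least $(800\delta)^{-9}\ge1$ on its support. By Lemma \ref{lem:hex}, the support in ${\sf H}$ contains the cube with center $\theta$ and half-side $\delta$. The support in ${\sf H}'$ contains the corresponding cube with center $\theta'$. Integrating over these cubes gives
\begin{align*}
Q(\nu)&\ge\prod_{a,b}\beta\big(\nu(a,b)\,\big|\,J(a,b),\theta(a,b)\big),\\
Q'(\nu-K)&\ge\prod_{a,b}\beta\big(\nu(a,b)-K(a,b)\,\big|\,J(a,b),\theta'(a,b)\big),
\end{align*}
where $\beta$ is the integrated binomial probability defined in (\ref{eq:beta}). Apply Lemma \ref{lem:bin} to each of the nine factors.
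\end{IEEEproof}

The matrices $F$ and $F'$ depend on both words, but they occur only in the analysis. The law of $\mathbf{S}(\mathbf{x}')$ depends on $\mathbf{x}'$ alone.

\subsubsection{Averaging over Messages}

Consider a code with a type decoder. Let $e_{i|j}$ be the probability of error when message $i$ is sent and the states are $\mathbf{S}(\mathbf{x}_j)$. For $i<j$, apply Lemma \ref{lem:overlap} with $\mathbf{x}=\mathbf{x}_i$ and $\mathbf{x}'=\mathbf{x}_j$. By Definition \ref{def:type} and the identity $\Phi(\nu)=\Phi(\nu-K)$,
\begin{align*}
e_{i|j}+e_{j|i}
&\ge Q\{\Phi\notin{\cal B}_{ij}\}+Q'\{\Phi\in{\cal B}_{ij}\}\\
&\ge\sum_\nu\min\{Q(\nu),Q'(\nu-K)\}\ \ge\ c_0^{9m^2}.
\end{align*}
Let the jammer draw $j$ uniformly, independently of the message, and use $\mathbf{S}(\mathbf{x}_j)$. Then
\[
e\ge\frac1{M^2}\sum_{i,j}e_{i|j}\ge\frac{M-1}{2M}\,c_0^{9m^2}\ge\frac14\,c_0^{9m^2}=:\gamma_m.
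\]
This proves the first assertion.

\subsection{Proof of Direct Part}

Suppose that $U$ symmetrizes $W_m$. Let $F$ be the matrix whose column $b$ is the mean of $v^1$ under $U(\cdot|(b,1))$. Its columns lie in $\cK$. Symmetry of the law of the output bit for the inputs $(a,1)$ and $(b,1)$ means that $F$ is symmetric. Since $h$ is antisymmetric,
\[
0=\sum_{a,b}h(a,b)F(a,b)=\sum_b\ell_b(F(\cdot,b))\ge c_1+c_2+c_3=3.
\]
This is a contradiction. By Proposition \ref{prop:cn}, $C(W_m)=\max_P\underline{I}(P)>0$.

Now let the input be $(1,Z)$, with $Z$ uniform on $[m]$. The output confines $Z$ to a set of at most two elements. Thus $H(Z|Y)\le\log2$ for every state distribution, and $C(W_m)\ge\log(m/2)$. \hfill\IEEEQED

\section{Proof of Theorem \ref{thm:2}}
\label{sec:p2}

\subsection{Proof of Converse Part}

Assume that $\cP^*(W)=\emptyset$, and fix $(\alpha,\tau)$. By uniform continuity, there is an $\eta>0$ such that $|\alpha(Q)-\alpha(Q')|\le\tau$ whenever all entries of $Q-Q'$ are at most $\eta$ in absolute value.

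Consider any code, and let $L$ be a positive integer to be chosen. Lemma \ref{lem:pin} in the Appendix gives a set ${\cal C}\subset[M]$ with $|{\cal C}|\ge\frac12|\cX|^{-L}M$ and the following property. If $\mathbf{X}$ is the codeword of a uniform message in ${\cal C}$, then
\begin{equation}
\label{eq:pin}
\frac1{n^2}\sum_{t,t'}I(X_t;X_{t'})\le\frac{2\log|\cX|}{L}.
\end{equation}
Let $P_t$ be the law of $X_t$, and choose $U_t$ with $A_{P_t,U_t}=B_{P_t,U_t}$.

The jammer draws a uniform message in ${\cal C}$, with codeword $\mathbf{X}'$. It then draws the states $S_t\sim U_t(\cdot|X'_t)$ independently. We condition on the event that the transmitted message lies in ${\cal C}$. Under this conditioning, the transmitted codeword $\mathbf{X}$ and the word $\mathbf{X}'$ are independent and identically distributed.

For fixed $(a,y)$, let
\[
D_t=\mathbf{1}[Y_t=y]\big(\mathbf{1}[X_t=a]-\mathbf{1}[X'_t=a]\big).
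\]
The choice of $U_t$ gives $\E[D_t]=0$. Given the two codewords, the $D_t$ are independent. The conditional mean of $D_t$ is a function of $(X_t,X'_t)$ with values in $[-1,1]$. For $t\ne t'$, Pinsker's inequality therefore gives
\[
|\E[D_tD_{t'}]|\le\sqrt{2I(X_tX'_t;X_{t'}X'_{t'})}=2\sqrt{I(X_t;X_{t'})}.
\]
By (\ref{eq:pin}) and the concavity of the square root,
\[
\E\Big[\big(P_{\mathbf{X}\mathbf{Y}}(a,y)-P_{\mathbf{X}'\mathbf{Y}}(a,y)\big)^2\Big]
\le\frac1n+2\sqrt{\frac{2\log|\cX|}{L}}.
\]

By Chebyshev's inequality and a union bound, we can fix $L$ and $n_0$, depending only on $\eta$ and the alphabets, with the following property. For $n\ge n_0$, all entries of the two types agree within $\eta$ with probability at least $3/4$. If $M\ge8|\cX|^L$, the two messages differ with probability at least $3/4$. When both events occur, the transmitted message does not lead by more than $\tau$, and the decoder errs. Removing the conditioning gives
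\[
e\ge\tfrac14|\cX|^{-L}.
\]
Hence no positive rate is achievable with $(\alpha,\tau)$, and $C_{\rm mar}(W)=0$.

\subsection{Proof of Direct Part}

By Lemma \ref{lem:pos}, it suffices to prove (\ref{eq:direct}). Fix $P\in\cP^*(W)$ and numbers $0<R<R_1<R_2<\underline{I}(P)$.

\subsubsection{Choice of the Score}

The differences $A_{P,U}-B_{P,U}$, as $U$ varies, form a compact convex set that does not contain zero. By separation, there is a function $d$ on $\cX\times\cY$ with
\begin{equation}
\label{eq:sep}
\langle d,A_{P,U}-B_{P,U}\rangle\ge3\qquad\mbox{for all }U.
\end{equation}
We take $\tau=1$ and
\[
\alpha(Q):=\langle d,Q\rangle-\frac{2\|d\|_\infty+2}{R_2-R_1}\,|R_2-I(Q)|^+.
\]

\subsubsection{Error Analysis}

Fix a small $\varepsilon\in(0,R)$, and let $P_n\to P$ be types. Let $M=\lceil\exp(nR)\rceil$ and $\rho=\frac1n\log M$. Take codewords of type $P_n$ from Lemma \ref{lem:code} in the Appendix.

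Fix $\mathbf{s}$, let the message $i$ be uniform, and let $\mathbf{y}$ be the output. For $j\ne i$, let $(X,X',S,Y)$ be distributed as the joint type of $(\mathbf{x}_i,\mathbf{x}_j,\mathbf{s},\mathbf{y})$. With probability tending to one, uniformly in $\mathbf{s}$, the following inequalities hold for all $j\ne i$:
\begin{align}
I(X;S)&\le\varepsilon,\label{eq:a}\\
D(P_{Y|XS}\|W|P_{XS})&\le\varepsilon,\label{eq:b}\\
I(X;X'S)&\le|\rho-I(X';S)|^++\varepsilon,\label{eq:c}\\
D(P_{Y|XX'S}\|W|P_{XX'S})&\le|\rho-I(X';XS)|^++2\varepsilon.\label{eq:d}
\end{align}
Here $D(\cdot\|\cdot|\cdot)$ is the conditional divergence.

To see this, recall that there are polynomially many joint types. Thus (\ref{eq:a}) and (\ref{eq:c}) follow from parts 2 and 3 of Lemma \ref{lem:code}. A conditional type of the output with conditional divergence $D$ from $W$ has probability at most $\exp(-nD)$. This gives (\ref{eq:b}). Together with part 1 of the lemma and a union bound over $j$, it also gives (\ref{eq:d}).

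Assume that these four inequalities hold, that $\varepsilon$ is small enough and that $n$ is large. By (\ref{eq:a}), (\ref{eq:b}) and Pinsker's inequality, $P_{XSY}$ is close to $P\times P_S\times W$. Hence $I(X;Y)\ge R_2$, and $\alpha(P_{XY})=\langle d,P_{XY}\rangle$. For a competitor $j$ there are two cases.

Suppose first that $I(X';S)\ge\rho$. Adding (\ref{eq:c}) and (\ref{eq:d}) gives
\[
D(P_{XX'SY}\|P_n\times P_{X'S}\times W)\le3\varepsilon.
\]
So $(P_{XY},P_{X'Y})$ is close to $(A_{P,U},B_{P,U})$ for $U=P_{S|X'}$. By (\ref{eq:sep}),
\[
\alpha(P_{XY})-\alpha(P_{X'Y})\ge\langle d,P_{XY}-P_{X'Y}\rangle\ge2.
\]

Suppose next that $I(X';S)<\rho$. By (\ref{eq:c}),
\[
I(X';XS)=I(X';S)+I(X;X'|S)\le\rho+\varepsilon.
\]
The left side of (\ref{eq:d}) is at least $I(X';Y|XS)$. Therefore
\[
I(X';Y)\le I(X';XS)+|\rho-I(X';XS)|^++2\varepsilon\le\rho+3\varepsilon\le R_1.
\]
It follows that $\alpha(P_{X'Y})\le-\|d\|_\infty-2\le\alpha(P_{XY})-2$.

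In both cases the transmitted message leads by more than $\tau$. So $R$ is achievable, and (\ref{eq:direct}) follows. \hfill\IEEEQED

\section{Conclusion}

The joint types of the individual codewords with the output do not suffice to achieve the capacity of a general AVC. They may not even allow a positive rate. For margin decoders, a positive rate is possible exactly when marginal symmetrizability fails at some input distribution, and no fixed length of blocks removes this obstruction. We have not determined $C_t(W)$ or $C_{\rm mar}(W)$ for every channel, nor a positivity criterion for type decoders without a margin.

\appendix

\subsection{Overlap of Binomial Mixtures}

Let $\delta=1/1600$. For integers $0\le j\le N$, let
\begin{equation}
\label{eq:beta}
\beta(j|N,\theta):=\int_{\theta-\delta}^{\theta+\delta}\binom Nj p^j(1-p)^{N-j}\,dp,
\end{equation}
and let $\beta(j|N,\theta)=0$ for other integers $j$.

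\begin{lemma}
\label{lem:bin}
There is an absolute constant $c_0>0$ with the following property. Let $N\ge0$ be an integer and let $\theta,\theta'\in[\frac14+\delta,\frac34-\delta]$. Let $\kappa$ be $N(\theta-\theta')$ rounded toward zero. Then
\[
\sum_j\min\{\beta(j|N,\theta),\beta(j-\kappa|N,\theta')\}\ge c_0.
\]
\end{lemma}
\begin{IEEEproof}
Let $N_0=2/\delta^2$. If $N\le N_0$, take $j=\max\{\kappa,0\}$. Both $j$ and $j-\kappa$ lie in $[0,N]$, so the corresponding term is at least $2\delta\,4^{-N_0}$.

Now let $N>N_0$, and suppose that $|j-N\theta|\le\delta N/4+1$. The number $(N+1)\beta(j|N,\theta)$ is the probability that a Beta$(j+1,N-j+1)$ variable lies within $\delta$ of $\theta$. Its mean $(j+1)/(N+2)$ is within $\delta/4+2/N\le\delta/2$ of $\theta$. Its variance is at most $1/(4N)$. Chebyshev's inequality gives
\[
\beta(j|N,\theta)\ge\frac1{2(N+1)}.
\]
The same argument applies to $\theta'$.

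There are at least $\delta N/2-1\ge\delta(N+1)/4$ integers $j$ with $|j-N\theta|\le\delta N/4$. Each of them also satisfies $|j-\kappa-N\theta'|\le\delta N/4+1$. So the sum is at least $\delta/8$. We may take $c_0=2\delta\,4^{-N_0}$, which we have not tried to optimize.
\end{IEEEproof}

\subsection{Conditioning Lemma}

The following is the standard reduction of correlations by conditioning on a few coordinates \cite{montanari,rt}.

\begin{lemma}
\label{lem:pin}
For every codebook and every integer $L\ge1$, there is a set ${\cal C}\subset[M]$ with $|{\cal C}|\ge\frac12|\cX|^{-L}M$ for which (\ref{eq:pin}) holds.
\end{lemma}
\begin{IEEEproof}
Let $\mathbf{X}$ be the codeword of a uniform message in $[M]$. Average over independent uniform indices $t,t_1,\ldots,t_L\in[n]$. By the chain rule,
\[
\sum_{l=0}^{L-1}\E\big[I(X_t;X_{t_{l+1}}|X_{t_1},\ldots,X_{t_l})\big]\le\log|\cX|.
\]
So there is a set $T$ of fewer than $L$ coordinates with
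\[
\frac1{n^2}\sum_{t,t'}I(X_t;X_{t'}|X_T)\le\frac{\log|\cX|}L.
\]
Partition the messages by the value of $X_T$. The cells of probability less than $\frac12|\cX|^{-L}$ have total probability less than $1/2$. By Markov's inequality, the cells that violate (\ref{eq:pin}) have total probability at most $1/2$. Any remaining cell can serve as ${\cal C}$.
\end{IEEEproof}

\subsection{Codebook Lemma}

\begin{lemma}[{\cite[Lemma 3]{cn88}}]
\label{lem:code}
Let $\varepsilon>0$, let $n$ be sufficiently large, let $M\ge\exp(n\varepsilon)$, and put $\rho=\frac1n\log M$. For every type on $\cX$ there are codewords $\mathbf{x}_1,\ldots,\mathbf{x}_M$ of that type with the following properties, for all $\mathbf{x}\in\cX^n$, all $\mathbf{s}\in\cS^n$ and all joint types $P_{XX'S}$.
\begin{enumerate}
\item The number of $j$ with $P_{\mathbf{x}\mathbf{x}_j\mathbf{s}}=P_{XX'S}$ is at most $\exp\{n(|\rho-I(X';XS)|^++\varepsilon)\}$.
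\item If $I(X;S)>\varepsilon$, the fraction of $i$ with $P_{\mathbf{x}_i\mathbf{s}}=P_{XS}$ is at most $\exp(-n\varepsilon/2)$.
\item If $I(X;X'S)>|\rho-I(X';S)|^++\varepsilon$, the fraction of $i$ such that $P_{\mathbf{x}_i\mathbf{x}_j\mathbf{s}}=P_{XX'S}$ for some $j\ne i$ is at most $\exp(-n\varepsilon/2)$.
\end{enumerate}
\end{lemma}

\end{document}
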